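\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\bfC}{{\mathbf C}}
\newcommand{\bfR}{{\mathbf R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ddb}{\sqrt{-1}\,\pa_B\bar\pa_B}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fut}{\mathrm{Fut}}

\title{Coupled Sasaki-Ricci solitons by deformation of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futaki and Zhang, building on work of Hultgren, proved that a barycenter
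condition decides the existence of coupled Sasaki-Ricci solitons on a toric
Sasaki manifold. We give a short proof of this theorem. First we derive their
description of transverse holomorphic vector fields from one Bochner identity.
Then we obtain the solitons by deforming weights on the moment polytopes, as
Donaldson did for a single K\"ahler metric. The Calabi-Yau theorem is not used,
and the $C^0$-estimate comes down to one integration by parts and Morrey's
inequality. The proof applies to arbitrary positive weights.
\end{abstract}

\maketitle

\section{Introduction}

Coupled K\"ahler-Einstein metrics were introduced by Hultgren and Witt
Nystr\"om \cite{HWN}. On toric Fano manifolds Hultgren \cite{Hul} settled the
existence problem for these metrics and for coupled K\"ahler-Ricci solitons,
extending the theorem of Wang and Zhu \cite{WZ}. Futaki and Zhang \cite{FZ}
carried his result over to toric Sasaki manifolds. Our purpose is to give a
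simpler proof of their existence theorem, Theorem \ref{toric} below, including
the results on vector fields and obstructions which enter its statement.

Let $S$ be a compact connected Sasaki manifold of dimension $2m+1$ with contact
form $\eta$ and Reeb vector field $\xi$. Throughout the paper we fix a
decomposition
\begin{equation}\label{decomp}
2\pi c_1^B(S)=\gamma_1+\cdots+\gamma_k
\end{equation}
into basic K\"ahler classes. Basic K\"ahler forms $\omega_\ga\in\gamma_\ga$
have real basic Ricci potentials $f_\ga$, defined by
\begin{equation}\label{potential}
\Ric^T(\omega_\ga)-\ddb f_\ga=\sum_{\gb=1}^k\omega_\gb .
\end{equation}
The forms $e^{f_\ga}\omega_\ga^m$ are then constant multiples of each other,
and we fix the additive constants by asking that
\[
dV:=e^{f_\ga}\omega_\ga^m\wedge\eta
\]
be a probability measure independent of $\ga$. The $\omega_\ga$ are
\emph{coupled Sasaki-Ricci solitons} if the vector fields
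$W_\ga=\grad_\ga f_\ga$ are holomorphic, and \emph{coupled Sasaki-Einstein
metrics} if all $W_\ga$ vanish. Here $\grad_\ga$ is the $(1,0)$-gradient for
$\omega_\ga$. Let $\mathfrak h^T(S)$ be the Lie algebra of transverse
holomorphic vector fields, and let
$\Delta_{\ga,f_\ga}u=\Delta_\ga u+(\grad_\ga u)f_\ga$ be the twisted basic
Laplacian.

\begin{theorem}\label{eigen}
Consider, for complex valued basic functions $u_1,\dots,u_k$, the system
\begin{equation}\label{system}
-\Delta_{\ga,f_\ga}u_\ga=\lambda\sum_{\gb=1}^k u_\gb,\qquad \ga=1,\dots,k.
\end{equation}
\begin{enumerate}
\item If the $u_\ga$ solve \eqref{system} and are not all constant, then
$\lambda\ge1$. If $\lambda=1$, then $V=\grad_\ga u_\ga$ is holomorphic and
independent of $\ga$.
\item The map $(u_\ga)\mapsto V$ is a Lie algebra isomorphism onto
$\mathfrak h^T(S)$ from the space of solutions with $\lambda=1$, taken modulo
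constant solutions and equipped with the Poisson brackets.
\end{enumerate}
\end{theorem}
\noindent
This is \cite[Theorem 1.2]{FZ}, except that the equality of the gradients is a
hypothesis there and a conclusion here. The case $k=1$ goes back to
\cite{Fut88}. For K\"ahler manifolds, statements without that hypothesis appear
in \cite{Pin}, \cite{Hul} and \cite[Proposition 2.4]{Tak}.

We call a solution $(u_\ga)$ corresponding to $V$ \emph{normalized potentials}
of $V$. We shall see that, among potentials of $V$, they are singled out by
\begin{equation}\label{normalize}
\int_S(u_1+\cdots+u_k)\,dV=0.
\end{equation}
Given $W_\ga=\grad_\ga w_\ga\in\mathfrak h^T(S)$, we put as in \cite{FZ}
\begin{equation}\label{fut}
\Fut_{W_1,\dots,W_k}(V)=\sum_{\ga=1}^k
\frac{\int_S u_\ga e^{w_\ga}\,\omega_\ga^m\wedge\eta}
{\int_S e^{w_\ga}\,\omega_\ga^m\wedge\eta},
\qquad \Fut=\Fut_{0,\dots,0},
\end{equation}
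whenever the denominators are non-zero, as they are for real $w_\ga$.

\begin{theorem}[\cite{FZ}]\label{obstruction}
The invariant \eqref{fut} does not depend on the forms
$\omega_\ga\in\gamma_\ga$. It is identically zero if there are coupled
Sasaki-Ricci solitons with vector fields $W_1,\dots,W_k$.
\end{theorem}

Suppose now that $S$ is toric, with torus $T$ of dimension $m+1$ and Lie
algebra $\mathfrak t\ni\xi$. Invariant forms $\omega_\ga$ have transverse
moment maps $\mu_\ga:S\to(\mathfrak t/\bfR\xi)^*$. We normalize their
components by \eqref{normalize} and put $\cP_\ga=\mu_\ga(S)$. These polytopes
are determined up to translations with sum zero. We identify $W\in\mathfrak t$
with $\grad_\ga\langle W,\mu_\ga\rangle\in\mathfrak h^T(S)$.

\begin{theorem}[{\cite[Theorems 1.5 and 5.1]{FZ}}]\label{toric}
Let $S$ be toric and $W_1,\dots,W_k\in\mathfrak t$. The decomposition
\eqref{decomp} carries coupled Sasaki-Ricci solitons with vector fields
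$W_1,\dots,W_k$ if and only if
\begin{equation}\label{baryW}
\sum_{\ga=1}^k
\frac{\int_{\cP_\ga}p\,e^{\langle W_\ga,p\rangle}dp}
{\int_{\cP_\ga}e^{\langle W_\ga,p\rangle}dp}=0.
\end{equation}
It carries coupled Sasaki-Einstein metrics if and only if $\Fut\equiv0$.
\end{theorem}

\begin{remark}
In the statement of \cite[Theorem 5.1]{FZ} the normalization of the polytopes
is printed as $\sum_\ga\int_{\cP_\ga}p\,dp=0$. It has to be read as
\eqref{normalize}, or equivalently as $\sum_\ga\cP_\ga=\cP_{-K_S}$, which is
how it is used in that paper.
\end{remark}

The proof becomes easier if the exponentials are replaced by general weights.
By a \emph{weight} on $\cP_\ga$ we mean a positive smooth function $v_\ga$ on
$(\mathfrak t/\bfR\xi)^*$ with $\int_{\cP_\ga}v_\ga\,dp=1$.

\begin{theorem}\label{weighted}
Let $S$ be toric and let $v_\ga$ be weights on $\cP_\ga$. There are
$T$-invariant basic K\"ahler forms $\omega_\ga\in\gamma_\ga$ such that
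$f_\ga-\log v_\ga(\mu_\ga)$ is constant for each $\ga$ if and only if
\begin{equation}\label{bary}
\sum_{\ga=1}^k\int_{\cP_\ga}p\,v_\ga(p)\,dp=0 .
\end{equation}
\end{theorem}

The proofs in \cite{Hul} and \cite{FZ} follow Aubin's continuity path. So does
the later proof of Delcroix and Hultgren \cite{DH}, which treats certain
log-concave weights on horosymmetric Fano manifolds. To start that path one
needs the Calabi-Yau theorem, together with its weighted version \cite{Zhu} or
a second continuity argument. Moreover the path is not invariant under the
complex torus. The $C^0$-estimate, modeled on \cite{WZ}, must therefore control
both the minimum value of a convex potential and the place where it is
attained. For Fano manifolds there is also an approach through Ding stability,
due to Fujita and Hashimoto, see the survey \cite{Fut26}.

We keep the equation and move the weights instead. Any invariant metrics solve
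the equation for some weights, and these weights satisfy the linear condition
\eqref{bary}. So there is nothing to solve at the start of the segment which
joins them to the given weights. Openness follows from Theorem \ref{eigen}. The
equation stays invariant under the complex torus, so the minimum point can
simply be moved to the origin, and the $C^0$-estimate then follows from the
one-line computation \eqref{key}. We use no existence theorem for
Monge-Amp\`ere equations. Apart from linear elliptic theory and standard facts
on convex functions and torus actions, we quote only Morrey's inequality, the
Chern-Lu inequality and the local Evans-Krylov estimate.

For $k=1$ on toric Fano manifolds the deformation of the weight is due to
Donaldson \cite[Section 3]{Don}. The integration by parts in \eqref{key} is
familiar from the theory of moment measures \cite{CK}, and the Sobolev
embedding is applied to Legendre transforms in \cite{Don}, \cite{BB} and
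\cite{Kla}. Laplacian estimates by the Chern-Lu inequality are found in
\cite{JMR} and, with weights, in \cite{JP}. Our contribution is to combine
these ideas into a short argument for the coupled system.

Section 2 fixes notation. Theorems \ref{eigen} and \ref{obstruction} are proved
in sections 3 and 4, and Theorems \ref{weighted} and \ref{toric} in section 5.
The Appendix checks, for Sasaki manifolds, the well-known fact that invariant
functions are smooth functions of the moment map.

\section{Transverse K\"ahler structure and the divergence}

We work in foliation charts $(s,z^1,\dots,z^m)$, where $\xi=\pa/\pa s$ and the
$z^j$ are holomorphic coordinates on a local orbit space of the Reeb flow.
Basic functions and forms are those which involve only $z$. A \emph{transverse
vector field} is a section $X=X^j(z)\,\pa/\pa z^j$ of $(TS/\bfR\xi)^{1,0}$, and
$\mathfrak h^T(S)$ consists of those with holomorphic coefficients. (In
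\cite{FZ} these fields are described through their lifts to the K\"ahler cone.
We use only the fields induced on the local orbit spaces, so the Reeb direction
counts as zero.) Repeated Latin indices are summed. For
$\omega_\ga=\sqrt{-1}\,g^\ga_{j\bar l}\,dz^j\wedge d\bar z^l$ we have
\[
\grad_\ga u=g_\ga^{j\bar l}u_{\bar l}\frac{\pa}{\pa z^j},\qquad
\Delta_\ga u=g_\ga^{j\bar l}u_{j\bar l},\qquad
\Ric^T(\omega_\ga)=-\ddb\log\det g^\ga .
\]
The $\pa_B\bar\pa_B$-lemma and the Fredholm alternative for transversely
elliptic operators hold by \cite{EK}. A basic function with $\bar\pa_Bu=0$ is
constant by the maximum principle.

Write locally
\begin{equation}\label{Psi}
dV=\mathrm{const}\cdot e^{-\Psi}\prod_{j=1}^m
(\sqrt{-1}\,dz^j\wedge d\bar z^j)\wedge\eta .
\end{equation}
Then \eqref{potential} says that $\Psi_{j\bar l}=\sum_\gb g^\gb_{j\bar l}$. The
divergence of a transverse vector field with respect to $dV$ is
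\[
\dv X=\pa_jX^j-\Psi_jX^j,
\]
and $\Delta_{\ga,f_\ga}=\dv\grad_\ga$. The point to keep in mind is that $\dv$
does not depend on $\ga$. With $\Omega=e^{f_\ga}\omega_\ga^m$ we have
$(\dv X)\,dV=d(i_X\Omega\wedge\eta)$, because the basic $(2m+1)$-form
$i_X\Omega\wedge d\eta$ is zero. Stokes' theorem, applied with $uX$ in place of
$X$, gives
\begin{equation}\label{parts}
\int_S Xu\,dV=-\int_S u\,\dv X\,dV
\end{equation}
for basic $u$. All $L^2$-products below are taken with respect to $dV$, and a
subscript $\ga$ indicates that tensors are measured by $\omega_\ga$.

\section{Transverse holomorphic vector fields and a Bochner identity}

\begin{lemma}\label{bochner}
If $X$ is a transverse vector field and $i_X\omega_\ga$ is $\bar\pa_B$-closed,
then
\[
\|\dv X\|^2=\|\bar\pa_BX\|_\ga^2+\sum_{\gb=1}^k\|X\|_\gb^2 .
\]
\end{lemma}

\begin{proof}
The transverse vector field with components
$Y^j=\overline{X^l}\,\pa_{\bar l}X^j$ satisfies
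\[
\dv Y=\overline X(\dv X)+\Psi_{j\bar l}X^j\overline{X^l}
+\pa_{\bar l}X^j\,\overline{\pa_{\bar j}X^l}.
\]
At the center of normal coordinates for $\omega_\ga$ the hypothesis reads
$\pa_{\bar l}X^j=\pa_{\bar j}X^l$, so the last term is $|\bar\pa_BX|_\ga^2$.
Now integrate, using \eqref{parts} and its complex conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
(1) Put $X_\ga=\grad_\ga u_\ga$ and $u=\sum_\gb u_\gb$, so that
$\dv X_\ga=-\lambda u$. By \eqref{parts},
\[
(X_\ga,X_\gb)_\gb=\int_SX_\ga\overline{u_\gb}\,dV
=\lambda\int_Su\,\overline{u_\gb}\,dV .
\]
The right side does not depend on $\ga$, so $(X_\ga-X_\gb,X_\gb)_\gb=0$. Taking
$\ga=\gb$ and summing we get $\lambda\|u\|^2=\sum_\gb\|X_\gb\|_\gb^2>0$, hence
$\lambda>0$. Lemma \ref{bochner} and Pythagoras' theorem now give
\[
\lambda(\lambda-1)\|u\|^2
=\|\bar\pa_BX_\ga\|_\ga^2+\sum_{\gb=1}^k\|X_\ga-X_\gb\|_\gb^2 ,
\]
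which proves (1).

(2) Let $V\in\mathfrak h^T(S)$. By \eqref{parts} the operator
$\Delta_{\ga,f_\ga}$ is self-adjoint, its kernel is $\bfC$, and $\dv V$ has
mean zero. So we can solve $\Delta_{\ga,f_\ga}u_\ga=\dv V$. Lemma \ref{bochner}
applies to the divergence free field $V-\grad_\ga u_\ga$ and shows that it is
zero. Next,
\[
\pa_{\bar l}\dv V=-\Psi_{j\bar l}V^j=-\pa_{\bar l}\sum_\gb u_\gb ,
\]
so $\dv V+\sum_\gb u_\gb$ is constant. Thus \eqref{normalize}, which can be
arranged by adding a constant to $u_1$, is equivalent to
\begin{equation}\label{divV}
u_1+\cdots+u_k=-\dv V,
\end{equation}
that is, to \eqref{system} with $\lambda=1$. This proves surjectivity, and the
kernel clearly consists of the constant solutions. Finally, if $(u'_\ga)$
corresponds to $V'$, the Poisson brackets $Vu'_\ga-V'u_\ga$ are potentials of
$[V,V']$. They satisfy \eqref{divV} because
$\dv[V,V']=V\dv V'-V'\dv V$.
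\end{proof}

\section{The invariant for coupled Sasaki-Ricci solitons}

The argument here is the classical one, compare \cite{Fut88}, \cite{TZ} and
\cite{FZ}.

\begin{proof}[Proof of Theorem \ref{obstruction}]
Deform $\omega_\ga$ to $\omega_\ga+t\ddb\phi_\ga$. Then $\Psi$ becomes
$\Psi+t\sum_\gb\phi_\gb$. Hence, by \eqref{divV}, the functions
$u_\ga+tV\phi_\ga$ are normalized potentials of $V$ at time $t$. Likewise
$w_\ga+tW_\ga\phi_\ga$ is a potential of $W_\ga$. For $s\in\bfR$ put
$X=W_\ga+sV$ and $q=w_\ga+su_\ga+tX\phi_\ga$. With the metric at time $t$ we
have $X=\grad_\ga q$, and
\begin{align*}
\frac d{dt}\int_Se^q\,\omega_\ga^m\wedge\eta
&=\int_S(X\phi_\ga+\Delta_\ga\phi_\ga)\,e^q\,\omega_\ga^m\wedge\eta\\
&=\int_Sg_\ga^{j\bar l}\,\pa_{\bar l}(e^q\pa_j\phi_\ga)\,
\omega_\ga^m\wedge\eta=0 .
\end{align*}
The value and the $s$-derivative of $\int_Se^q\,\omega_\ga^m\wedge\eta$ at
$s=0$ are the denominator and the numerator in \eqref{fut}. So both are
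independent of $t$. For solitons we may take $w_\ga=f_\ga$, and then
\eqref{fut} is the integral in \eqref{normalize}, which is zero.
\end{proof}

\section{Toric solitons and the deformation of weights}

We recall the standard description of a toric Sasaki manifold, see \cite{Ler},
\cite{MSY} and \cite[Section 7]{FOW}. The cone $C(S)$ is a smooth toric variety
for the complexification $T^c$ of $T$. Since $S$ is the quotient of $C(S)$ by
the radial flow, $T^c$ acts on $S$, preserving $\xi$ and the transverse
holomorphic structure. Fix a basis of $\mathfrak t/\bfR\xi$. The open dense
orbit is $S^\circ\cong\bfR^m\times T$, and on it there are logarithmic
transverse coordinates $z^j$ such that $x^j=z^j+\bar z^j$ are the coordinates
of $\bfR^m$. The fields $Z_j=\pa/\pa z^j$ extend to elements of
$\mathfrak h^T(S)$ and act on invariant functions as $\pa/\pa x^j$. The form
$\prod_j(\sqrt{-1}\,dz^j\wedge d\bar z^j)\wedge\eta$ is the product of $dx$ and
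a Haar measure of $T$. From now on, Latin subscripts on functions of $x$ denote
derivatives in $x$.

Choose invariant basic K\"ahler forms $\theta_\ga\in\gamma_\ga$, and let
$\mu^0_\ga:S\to\bfC^m$ have as components normalized potentials of
$Z_1,\dots,Z_m$. These are invariant. On $\bfR^m$ the Jacobian of $\mu^0_\ga$
is the Hermitian matrix of $\theta_\ga$. So $\mathrm{Im}\,\mu^0_\ga$ is a
bounded Euclidean Killing field, hence a constant, which we discard. The
Jacobian is then symmetric, and $\mu^0_\ga=\nabla h_\ga$ for a function $h_\ga$
on $\bfR^m$.

Any invariant basic K\"ahler form in $\gamma_\ga$ is
$\omega_\ga=\theta_\ga+\ddb\phi_\ga$ with $\phi_\ga$ smooth and invariant on
$S$. Put
\[
\psi_\ga=h_\ga+\phi_\ga,\qquad \mu_\ga=\nabla\psi_\ga,\qquad
\Psi=\psi_1+\cdots+\psi_k .
\]
The matrix of $\omega_\ga$ is $D^2\psi_\ga>0$. The moment maps $\mu_\ga$ are
smooth on $S$ and, as we saw in section 4, they are again normalized. By
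\eqref{divV} for $V=Z_j$, our $\Psi$ is the function in \eqref{Psi}. Thus $dV$
projects to the probability measure
\[
d\nu=e^{-\Psi}dx\Big/\int_{\bfR^m}e^{-\Psi}dx .
\]

Let $\psi_\ga^*(p)=\sup_x(\langle x,p\rangle-\psi_\ga(x))$ be the Legendre
transform. By \cite[Theorem 26.5]{Roc}, $\nabla\psi_\ga$ is a diffeomorphism
onto the interior of the convex set $\{\psi_\ga^*<\infty\}$, with inverse
$\nabla\psi_\ga^*$. This set does not depend on the bounded function
$\phi_\ga$, and its closure is $\cP_\ga$. The points
$b_\ga=\int_S\mu^0_\ga\,dV$, computed for the forms $\theta_\ga$, lie in
$\Int\cP_\ga$ and have sum zero. Fix $\epsilon>0$ with
$\overline B(b_\ga,2\epsilon)\subset\Int\cP_\ga$ for all $\ga$. Taking
$p=b_\ga+\epsilon x/|x|$ in
$\psi_\ga(x)\ge\langle x,p\rangle-\psi_\ga^*(p)$ and summing over $\ga$, we get
\begin{equation}\label{growth}
\Psi(x)\ge k(\epsilon|x|-M),\qquad
M:=\max_\ga\ \max_{\overline B(b_\ga,\epsilon)}\psi^*_\ga<\infty .
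\end{equation}

The condition that $f_\ga-\log v_\ga(\mu_\ga)$ be constant says that the two
sides of
\begin{equation}\label{MA}
v_\ga(\nabla\psi_\ga)\det D^2\psi_\ga\,dx=d\nu,\qquad\ga=1,\dots,k,
\end{equation}
are proportional. As both have mass one, it is equivalent to \eqref{MA}. In
other words $\mu_\ga$ pushes $dV$ forward to $v_\ga\,dp$. For a solution the
left side of \eqref{bary} is therefore $\int_S\sum_\ga\mu_\ga\,dV=0$. So
\emph{\eqref{bary} is necessary for the solvability of \eqref{MA}}.

Equation \eqref{MA} is preserved if we add constants to the $\psi_\ga$, or
replace all of them by $\psi_\ga(\cdot+y)$ with the same $y\in\bfR^m$. The
latter amounts to pulling back the $\omega_\ga$ by an element of $T^c$. It
keeps $\phi_\ga$ smooth on $S$, since
$\psi_\ga(x+y)-\psi_\ga(x)=\int_0^1\langle y,\mu_\ga(x+sy)\rangle ds$. By
\eqref{growth}, $\Psi$ has a minimum. So by these operations we can make
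$(\psi_\ga)$ \emph{centered}, meaning that
\[
\psi_1(0)=\cdots=\psi_k(0)=0\quad\text{and}\quad\Psi\ge0 .
\]
We assume, as we may, that $(h_\ga)$ is centered.

Now let $v_\ga$ be weights satisfying \eqref{bary}. By Lemma \ref{smooth} the
Ricci potential of $\theta_\ga$ is a smooth function of $\mu_\ga^0$. Hence
$(h_\ga)$ solves \eqref{MA} for certain weights $v^0_\ga$, and these satisfy
\eqref{bary} by necessity. So do the weights
\[
v^t_\ga=(1-t)v^0_\ga+tv_\ga,\qquad 0\le t\le1 .
\]
Let $I$ be the set of $t\in[0,1]$ for which \eqref{MA} can be solved with the
weights $v^t_\ga$. By construction $0\in I$. Dividing by the equation at $t=0$,
we can write the equation at time $t$ on all of $S$ as
\begin{equation}\label{MAt}
\frac{v^t_\ga(\mu_\ga)\,\omega_\ga^m}{v^0_\ga(\mu^0_\ga)\,\theta_\ga^m}
=\kappa\,e^{-\sum_\gb\phi_\gb},\qquad
\kappa=\frac{\int e^{-\sum_\gb h_\gb}dx}{\int e^{-\Psi}dx}.
\end{equation}
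At a solution, $f_\ga$ equals $\log v^t_\ga(\nabla\psi_\ga)$ up to a constant.
So the chain rule gives, for invariant $u$,
\begin{equation}\label{L}
\Delta_{\ga,f_\ga}u=\Delta_\ga u
+\frac{\pa\log v^t_\ga}{\pa p_j}(\mu_\ga)\,Z_ju .
\end{equation}
Below, $C$ denotes positive constants independent of $t$ and of the solution.

\begin{lemma}\label{open}
The set $I$ is open in $[0,1]$.
\end{lemma}

\begin{proof}
Fix $0<\delta<1$. For invariant K\"ahler potentials $\phi_\ga$ of class
$C^{2,\delta}$, $a\in\bfR^m$ and $c\in\bfR^k$, consider the invariant
$C^\delta$ functions
\[
\Phi_\ga(t,\phi,a,c)=
\log\frac{v^t_\ga(\mu_\ga)\,\omega_\ga^m}{v^0_\ga(\mu^0_\ga)\,\theta_\ga^m}
+\sum_\gb\phi_\gb+\langle a,\mu_\ga\rangle+c_\ga .
\]
A solution at $t_0\in I$ gives a zero of $\Phi$ with $a=0$. By \eqref{L} the
derivative in $\phi$ at this zero is
\[
(Au)_\ga=\Delta_{\ga,f_\ga}u_\ga+\sum_\gb u_\gb .
\]
On invariant functions $\Delta_{\ga,f_\ga}$ is, up to a constant factor, the
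$dV$-weighted Laplacian of the invariant Riemannian metric
$g^\ga+\eta\otimes\eta$ on $S$. Thus $A$ is the restriction to invariant
functions of a self-adjoint elliptic operator commuting with $T$, and its range
is the orthogonal complement of its finite dimensional kernel.

If $Au=0$, then $\grad_\ga u_\ga$ is holomorphic and independent of $\ga$ by
Theorem \ref{eigen}. Its coefficient vector $(D^2\psi_\ga)^{-1}\nabla u_\ga$ on
$S^\circ$ is real, so it is a constant $a'\in\bfR^m$. Hence
$u_\ga=\langle a',\mu_\ga\rangle+c'_\ga$, which is in the range of the
derivative of $\Phi$ in $(a,c)$. The derivative in $(\phi,a,c)$ is therefore
onto. By the implicit function theorem $\Phi$ has a zero for every
$t\in[0,1]$ near $t_0$, and $\phi$ is smooth by elliptic regularity.

Such a zero solves \eqref{MA} for the weights proportional to
$e^{\langle a,p\rangle}v_\ga^t$, so these weights satisfy \eqref{bary}. This
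means that $a$ is a critical point of the strictly convex function
\[
a\longmapsto\sum_\ga\log\int_{\cP_\ga}e^{\langle a,p\rangle}v^t_\ga\,dp .
\]
Since the $v^t_\ga$ satisfy \eqref{bary}, the origin is a critical point too.
Hence $a=0$ and $t\in I$.
\end{proof}

\begin{lemma}\label{C0}
A centered solution at $t\in I$ satisfies $|\phi_\ga|\le C$.
\end{lemma}

\begin{proof}
Since $\psi_\ga(0)=0$, the function $\psi^*_\ga$ is non-negative and vanishes
at $\nabla\psi_\ga(0)$. Substitute $p=\nabla\psi_\ga(x)$, use \eqref{MA}, and
integrate by parts, which \eqref{growth} permits:
\begin{equation}\label{key}
\sum_\ga\int_{\cP_\ga}\psi_\ga^*\,v_\ga^t\,dp
=\int_{\bfR^m}\big(\langle x,\nabla\Psi\rangle-\Psi\big)\,d\nu
=m-\int_{\bfR^m}\Psi\,d\nu\le m .
\end{equation}
As $v^t_\ga\ge1/C$ on $\cP_\ga$, it follows that
$\int_{\cP_\ga}\psi^*_\ga\,dp\le C$. A convex function is at most its mean over
a ball at the center of that ball. Using balls of radius $\epsilon$ we get
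$M\le C$ in \eqref{growth}. Since also $|\nabla\Psi|\le C$, we have
$k\epsilon|x|-C\le\Psi(x)\le C|x|$. The same substitution now gives
\[
\int_{\cP_\ga}|\nabla\psi_\ga^*|^{2m}\,v^t_\ga\,dp
=\int_{\bfR^m}|x|^{2m}\,d\nu\le C .
\]
By Morrey's inequality, on a bounded convex domain in $\bfR^m$ the
$L^{2m}$-norm of the gradient controls the oscillation. Hence
$0\le\psi_\ga^*\le C$ on $\Int\cP_\ga$. This applies also to $h_\ga^*$, since
$(h_\ga)$ is a centered solution at $t=0$. Therefore
$\sup|\psi_\ga-h_\ga|\le\sup_{\Int\cP_\ga}|\psi^*_\ga-h^*_\ga|\le C$.
\end{proof}

For the higher derivatives we use two local results.
\begin{enumerate}
\item[(CL)] \emph{The Chern-Lu inequality}, see \cite[Section 7.1]{JMR}. For
K\"ahler forms $\omega$, $\theta$ and $\tau=\mathrm{tr}_\omega\theta$,
\[
\Delta_\omega\log\tau\ge\tau^{-1}\langle\Ric(\omega),\theta\rangle_\omega-B\tau,
\]
where $B\ge0$ depends only on an upper bound for the bisectional curvature of
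$\theta$.
\item[(EK)] \emph{The Evans-Krylov estimate}, in the form of \cite{Wan}. Let
$U$ be smooth and plurisubharmonic on the unit ball of $\bfC^m$, with
$\det(U_{j\bar l})=e^G$. If $|U|$, $\Delta U$ and $\|G\|_{C^\delta}$ are at
most $K$, then $U$ is bounded in $C^{2,\delta'}$ on the ball of radius $1/2$.
The bound and $\delta'>0$ depend only on $m$, $\delta$ and $K$.
\end{enumerate}

\begin{lemma}\label{higher}
For centered solutions, all derivatives of the $\phi_\ga$ on $S$ are bounded
independently of $t\in I$.
\end{lemma}

\begin{proof}
Fix $\ga$ and omit it from the notation. Put $L=\Delta_{\ga,f_\ga}$ and
$\tau=\mathrm{tr}_\omega\theta=\psi^{ij}h_{ij}$, where
$(\psi^{ij})=(D^2\psi)^{-1}$. Let $\ell_a$ and $\ell_{ab}$ be the first and
second derivatives of $\log v^t$, evaluated at $\mu$. They are uniformly
bounded. By \eqref{potential} we have $\Ric^T(\omega)\ge\ddb f$, so on
$S^\circ$
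\begin{align*}
\langle\Ric^T(\omega),\theta\rangle_\omega
&\ge\psi^{ir}\psi^{js}h_{rs}\,(\ell_{ab}\psi_{ai}\psi_{bj}+\ell_a\psi_{aij})\\
&=\ell_{ab}h_{ab}+\ell_a\psi^{ij}h_{aij}-\ell_a\tau_a
\ \ge\ -C-C\tau-\ell_a\tau_a .
\end{align*}
For the last step, note that $h_a$ is a component of $\mu^0$ and so is a fixed
smooth function on $S$. Thus $h_{ab}=Z_bh_a$ is bounded, and
$-C\theta\le\ddb h_a\le C\theta$. From (CL) and \eqref{L} we obtain
\[
L\log\tau\ge-C/\tau-C-B\tau,\qquad
L\phi=m-\tau+\ell_a(\psi_a-h_a)\le C-\tau,
\]
where we used that $\nabla\psi$ and $\nabla h$ take values in $\cP$. Hence
\[
L\big(\log\tau-(B+1)\phi\big)\ge\tau-C-C/\tau
\]
on $S^\circ$, and by continuity on $S$. So $\tau\le C$ at a maximum point of
$\log\tau-(B+1)\phi$, and then everywhere by Lemma \ref{C0}. That is,
$\omega\ge\theta/C$. By Lemma \ref{C0} again, $|\log\kappa|\le C$ in
\eqref{MAt} and $\omega^m\le C\theta^m$. Therefore $\omega\le C\theta$.

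In foliation charts every $\phi_\gb$ is now bounded and has bounded Laplacian,
so it is bounded in $C^{1,\delta}$. Then $\log\det g^\ga$ is bounded in
$C^\delta$ by \eqref{MAt}, and (EK) bounds $\phi_\ga$ in $C^{2,\delta'}$. The
remaining bounds follow by differentiating \eqref{MAt} and applying the
Schauder estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Necessity was shown after \eqref{MA}. If \eqref{bary} holds, then $I$ contains
$0$, is open by Lemma \ref{open}, and is closed by Lemma \ref{higher} and the
Arzel\`a-Ascoli theorem. (The limit forms are positive since
$\omega_\ga\ge\theta_\ga/C$.) Hence $1\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
If \eqref{baryW} holds, apply Theorem \ref{weighted} with $v_\ga$ proportional
to $e^{\langle W_\ga,p\rangle}$. Then
$f_\ga-\langle W_\ga,\mu_\ga\rangle$ is constant, so
$\grad_\ga f_\ga=W_\ga$.

For the converse, evaluate \eqref{fut} on invariant forms and substitute
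$p=\mu_\ga$. This shows that $\Fut_{W_1,\dots,W_k}(Z_j)$ is the $j$-th
component of the left side of \eqref{baryW}. By Theorem \ref{obstruction} it
vanishes if there are solitons, whether or not they are $T$-invariant.

Finally take all $W_\ga=0$. If $\Fut\equiv0$, then \eqref{baryW} holds and
coupled Sasaki-Einstein metrics exist. If they exist, then $\Fut\equiv0$ by
Theorem \ref{obstruction}.
\end{proof}

The function $W\mapsto\sum_\ga\log\int_{\cP_\ga}e^{\langle W,p\rangle}dp$ on
$\mathfrak t/\bfR\xi$ is strictly convex. It is proper because the interior
points $b_\ga$ have sum zero. As in \cite{TZ}, \cite{Hul} and \cite{FZ}, its
critical point gives the following.

\begin{corollary}
If $S$ is toric, there is exactly one $W\in\mathfrak t/\bfR\xi$ for which
\eqref{decomp} carries coupled Sasaki-Ricci solitons with
$W_1=\cdots=W_k=W$.
\end{corollary}

\section{Appendix}

Let $S$ be toric, and let $\mu:S\to\cP\subset\bfR^m$ be the moment map of one
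of the forms $\theta=\theta_\ga$ of section 5.

\begin{lemma}\label{smooth}
Every $T$-invariant smooth function $f$ on $S$ equals $F\circ\mu$ for some
$F\in C^\infty(\bfR^m)$.
\end{lemma}

\begin{proof}
Let $q\in S$. Choose a toric chart $\bfC^r\times(\bfC^*)^{m+1-r}$ of $C(S)$ in
which $q=(0,\dots,0,1,\dots,1)$. Since $\xi(q)\neq0$, the field $\xi$ rotates
one of the factors $\bfC^*$, say the last. Then
$N=\bfC^r\times(\bfC^*)^{m-r}\times\{1\}$ is transverse to the complexified
Reeb flow, so $\theta$ pulls back to a K\"ahler form on $N$. This form is
invariant under the standard $m$-torus of $N$, whose Lie algebra is identified
with $\mathfrak t/\bfR\xi$. By the local normal form for Hamiltonian torus
actions (see \cite{Del}), near the orbit of $q$ in $N$ there are equivariant
coordinates $(\zeta,\vartheta,y)\in\bfC^r\times(S^1)^{m-r}\times\bfR^{m-r}$ in
which, up to an invertible affine map,
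\[
\mu=(|\zeta_1|^2,\dots,|\zeta_r|^2,y).
\]
For real $\zeta$ the function $f$ is even in each $\zeta_j$. By Whitney's
theorem \cite{Whi} it is a smooth function of
$\zeta_1^2,\dots,\zeta_r^2$ and $y$. Hence $f=F_q\circ\mu$ on a neighborhood of
the orbit $Tq$ in $S$, with $F_q$ smooth. The model also shows that $Tq$ is
open in its fiber of $\mu$.

Each fiber $\mu^{-1}(p)$ is connected. Indeed it is the decreasing
intersection, as $\rho\to0$, of the compact closures of the connected sets
\[
S^\circ\cap\mu^{-1}(B(p,\rho))\cong(B(p,\rho)\cap\Int\cP)\times T .
\]
So each fiber is a single orbit $Tq$. By compactness of $S$, the equality
$f=F_q\circ\mu$ holds on the full preimage of a neighborhood of $\mu(q)$. A
partition of unity on $\bfR^m$ patches the $F_q$ together.
\end{proof}

\end{document}
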